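\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
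\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Rationality fields and ramified supercuspidals]
{Rationality fields of newforms with prescribed ramified supercuspidal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rationality field of a newform of level $p^{2r+1}$ contains
$\Q(\zeta_{p^r})^+$. We show that it is often larger by a power of $p$.
For $p$ large and $r\to\infty$, a positive proportion of the newforms with any
given component at $p$ have degree more than $p^{1/6}$ over this field.
Among the newforms that lift an unobstructed residual representation of generic
Serre weight, all but boundedly many with each component have degree more than $p^{1/20}$.
The proof combines a transcendence argument for $p$-adic eigenforms with a
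$p$-adic determinant estimate.
\end{abstract}

\maketitle

\section{Introduction}

The finest decomposition of $S_k^\new(N)$ that is defined over $\Q$ is the one into Galois
orbits of newforms. The size of the orbit of $f$ is the degree of its rationality field
$K_f$. Generalizations of Maeda's conjecture predict that the orbits are usually as
large as the local components of $f$ allow, but little is known in this direction.

Let $p\ge5$, and let $\pi_p$ be a representation of $\PGL_2(\Q_p)$ of conductor
$p^{2r+1}$ with $r\ge1$. It is a ramified supercuspidal. Knightly and Martin \cite{KM}
computed the dimension of the space $S_k^\new(N;\pi_p)$ spanned by the newforms with
component $\pi_p$. For even $k\ge4$ their formula gives
\begin{equation}\label{KMdim}
\dim S_k^\new(p^{2r+1};\pi_p)=\frac{(k-1)(p^2-1)}{24}\,p^{r-1}+O_p(1).
\end{equation}
They point out that the sum of these spaces over the Galois conjugates of $\pi_p$
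should generically be a single Galois orbit, once CM forms are removed.
If so, the degree of $K_f$ over $\Q(\zeta_{p^r})^+$ is about \eqref{KMdim}.
The local theory shows only that $K_f$ contains $\Q(\zeta_{p^r})^+$.
In this paper we prove lower bounds for the remaining, global, part of the degree.

\subsection{Main result}
Fix a prime $p\ge5$, an integer $M\ge1$ prime to $p$, an even $k\ge2$, and an
embedding $\Qb\subset\Qb_p$. Newforms have trivial character unless we say otherwise. Put
\[
L=\Q(\mu_{p^\infty}),\qquad e(f)=[K_fL:L].
\]
A newform of level $Mp^{2r+1}$ thus has at least $e(f)\,\varphi(p^r)/2$ Galois conjugates.

Let $\rb:\Gal(\Qb/\Q)\to\GL_2(\overline\F_p)$ be irreducible, and suppose that it is the
reduction of a newform of weight $k$ and level dividing $Mp^\infty$.
We call such newforms \emph{lifts} of $\rb$. Some twist of $\rb$ by a power of the
mod $p$ cyclotomic character $\omega$ arises in level prime to $p$ and weight
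between $2$ and $p+1$. Let $w(\rb)$ be one such weight.
As usual, $\rb$ is \emph{unobstructed} if $H^2(G_{Mp},\operatorname{ad}\rb)=0$, where
$G_{Mp}$ is the Galois group of the maximal extension of $\Q$ unramified outside $Mp\infty$.

\begin{theorem}\label{main}
Let $p$ be sufficiently large in terms of $k$.
\begin{enumerate}
\item[(i)] There is a constant $C=C(p,k)$ such that, for every $r\ge1$ and every $\pi_p$
of conductor $p^{2r+1}$, at least $(k-1)p^{r-1}-C$ of the newforms in
$S_k^\new(p^{2r+1};\pi_p)$ satisfy
\[
e(f)>p^{1/6}.
\]
\item[(ii)] There is a set $\mathcal W$ of $O_k(p^{2/3})$ integers with the following
property. Let $M$ be arbitrary, and let $\rb$ be unobstructed with
$w(\rb)\notin\mathcal W$. Then the lifts of $\rb$ in $S_k^\new(Mp^{2r+1};\pi_p)$ satisfy
\[
e(f)>p^{1/20},
\]
apart from a number of exceptions that is bounded independently of $r$ and $\pi_p$.
\end{enumerate}
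\end{theorem}

Both parts come from a criterion that holds for every $p\ge5$ and all components at $p$.
It involves two invariants of $\rb$.

Let $\cF$ be the set of all lifts of $\rb$. Let $\T$ be the closed $\Z_p$-subalgebra of
$\prod_{f\in\cF}\Zb_p$ generated by the elements $T_\ell=(a_\ell(f))_f$ for primes $\ell\nmid Mp$.
It is a complete local Noetherian ring. Let $\nu(\rb)$ be the least number of
generators of $\T$ as a module over $\Z_p[[x,y]]$, taken over all continuous
homomorphisms $\Z_p[[x,y]]\to\T$. (Put $\nu(\rb)=\infty$ if $\T$ is never finitely generated.)
If $\rb$ is unobstructed and its traces generate the field $\F$, then $\T$ is a quotient of
$W(\F)[[x,y]]$, so $\nu(\rb)\le[\F:\F_p]$.

Let $d(\rb)$ be the least value of $[K_h:\Q]$, where $h$ runs over the newforms of weight
$k-2j$, $j\ge0$, that are unramified outside $Mp$ and satisfy $\rb_h\otimes\omega^j\simeq\rb$.

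\begin{theorem}\label{crit}
Let $D\ge1$, and suppose that
\begin{equation}\label{hyp}
100\,k^2\,\nu(\rb)\,D^5<d(\rb).
\end{equation}
Then the number of lifts $f$ of $\rb$ of level dividing $Mp^n$ with $e(f)\le D$ is
$O(p^{n/2})$ as $n\to\infty$. The number of them in $S_k^\new(Mp^{2r+1};\pi_p)$ is bounded
independently of $r$ and $\pi_p$.
\end{theorem}

\begin{remark}
(a) Theorem \ref{crit} turns a lower bound for degrees over $\Q$ into a lower bound for
degrees over $L$. By \eqref{brumer} below, $d(\rb)$ is determined by finitely many levels,
whereas the conclusion concerns the whole tower.

(b) For $k=2$, Theorem \ref{main}(i) says that when $p$ is large and $r\ge r_0(p)$, the new part of
$J_0(p^{2r+1})$ has $\Q$-simple factors of dimension more than $p^{1/6}\varphi(p^r)/2$.

(c) These results fall well short of the expectation recalled above. For fixed $p$ our bound
for $e(f)$ does not grow with $r$. Also, our proof gives no effective bound for the number of exceptions.
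Proposition \ref{eff} supplies a weaker bound, $e(f)\gg_k\log p$, that is effective and holds for every $r$.
\end{remark}

The proof of Theorem \ref{crit} has three steps. In \S\ref{sec:alg} we show that a point of $\T$ whose
Hecke eigenvalues are integers of a number field, of polynomial growth, is classical.
In \S\ref{sec:fam} we show that the newforms with $e(f)\le D$ lie over the torsion points of
finitely many formal tori. It follows from \S\ref{sec:alg} that \emph{every} torsion point of these
tori gives a classical form. If a torus has dimension at least $2$, this produces
dense $p$-adic clusters of newforms, and each Galois conjugate of the family adds to the clusters.
The determinant estimates of \S\ref{sec:det} then bound the number of conjugates by $100k^2\nu(\rb)D^4$.
So the origin of the torus gives a newform of small degree over $\Q$, contrary to \eqref{hyp}.
This last step is carried out in \S\ref{sec:proofs}.

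\subsection{Other related work}
Serre \cite{Se97} used the equidistribution of Hecke eigenvalues to show that the degrees
$[K_f:\Q]$ are unbounded in the level aspect. Effective versions of this method give bounds of
size at most $\log\log N$; see \cite{BPR,SZ}, and \cite{KMRX} for Atkin--Lehner eigenspaces.
At the levels considered here, the cyclotomic bound of Brumer \cite{Br} is much stronger.

The closest earlier result is due to Hida \cite{Hi}, who studied the growth of $K_fL/L$ along
ordinary $p$-adic families and showed that it distinguishes the CM families.
The idea of combining the sparseness of small cyclotomic integers with the rigidity of formal tori
comes from his work; see also \cite{Sb}. A supercuspidal newform has $a_p=0$ and lies on no
eigencurve, so in our setting the families must be constructed, and no control theorem is available
for them. Proposition \ref{class} takes its place. That proposition is related to questions of
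Serre \cite[Ch.~I, \S2]{Se68} on rational $p$-adic representations. Its proof uses the methods of Siegel
and Gelfond, Nesterenko's zero estimate \cite{Ne}, and the unbounded denominators theorem \cite{CDT}.
Lemma \ref{lower} is a many-scale form of the determinant method of Bombieri--Pila and Heath-Brown \cite{BP,HB}.

\section{Algebraic points of the Hecke algebra}\label{sec:alg}

\subsection{General setup}
Let $v$ be the valuation of $\Qb_p$ with $v(p)=1$. The \emph{house} of an algebraic number is the
largest absolute value of its conjugates. A \emph{point} of a complete $\Z_p$-algebra is a continuous
homomorphism to $\Zb_p$. A point $z$ of $\T$ has an absolutely irreducible Galois representation
$\rho_z$, in which Frobenius at $\ell\nmid Mp$ has trace $z(T_\ell)$ and determinant $\ell^{k-1}$.

A \emph{classical system} is a sequence $(\ell^ja_\ell(h))_{\ell\nmid Mp}$, where $j\ge0$ and $h$ is a newform
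of weight $k-2j$ unramified outside $Mp$. Its level and rationality field are those of $h$.
We use two standard facts. First, if $p^n$ exactly divides the level and $n\ge3$, then
\begin{equation}\label{brumer}
K_h\supseteq\Q(\zeta_{p^{\lceil n/2\rceil-1}})^+
\end{equation}
by \cite{Br}, \cite[Prop.~2.1]{Ma}. Second, a classical system that is a point of $\T$ has
tame level dividing $M^3$, since each conductor exponent away from $p$ drops by at most $2$
on reduction \cite{Ca}. The classical systems of tame level dividing $M^3$ have finitely many
reductions \cite{Jo}. Their $p$-adic Hecke algebra is therefore Noetherian and semilocal, and it
is topologically generated by finitely many of the $T_\ell$, which we call $\tau_1,\dots,\tau_s$.
Such a system is determined by its values at the $\tau_i$, so these values generate its rationality field.
The $\tau_i$ also generate $\T$ topologically.

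\begin{proposition}\label{class}
Let $z$ be a point of $\T$. Suppose there are a number field $K$ and a constant $A$ such that
$z(T_\ell)$ lies in $\cO_K$ and has house at most $\ell^A$ for all $\ell\nmid Mp$.
Then $z$ is a classical system.
\end{proposition}

The rest of this section is the proof. Let $N\ge5$ be a multiple of $M$ prime to $p$, and put
$N'=N(Np)^2$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing $K$.
Define $T_n$ by the usual recursion, and put
\[
f=\sum_{(n,Np)=1}a_nq^n,\qquad a_n=z(T_n)\in\cO_K.
\]
The house of $a_n$ grows polynomially. Write $\theta=q\,d/dq$, and let $E=(E_2,E_4,E_6)$ be the Eisenstein
series with constant term $1$. Nesterenko's estimate \cite[Thm.~3]{Ne} gives an absolute constant $c_0$ such that
\begin{equation}\label{nest}
\ord_qP(E)\le c_0R^3
\end{equation}
for every nonzero polynomial $P$ of degree at most $R$, where $R\ge1$.

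\subsection{Approximation by quasimodular forms}
Let $\cQ_J\subset\Qb_p[[q]]$ be the direct sum of the spaces of quasimodular forms on $\Gamma_1(N')$ of
weight at most $J$. Then $\cQ_J^\circ=\cQ_J\cap\cO[[q]]$ is free of rank $O(J^3)$ over $\cO$.
For a prime $\ell\equiv1\bmod N'$, let $[\ell]$ be the ring automorphism of $\bigcup_J\cQ_J$ that is
multiplication by $\ell^w$ in weight $w$. Quasimodular forms are $p$-adic modular functions in the
sense of Katz, and $[\ell]$ is a diamond operator on these \cite[Ch.~V]{Ka}.
Hence $[\ell]$ preserves the $p$-adic norm of $q$-expansions.

\begin{lemma}\label{approx}
There are a constant $C$ and $F_j\in\cQ^\circ_{Cj}$, $j\ge1$, such that $F_j\equiv f$ and
$[\ell]F_j\equiv\ell^kf$ modulo $p^j$, for all primes $\ell\equiv1\bmod N'$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_1(N)$, a free group of some rank $a$. Let $\mathcal C$ be the Banach space of continuous
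functions $\GL_2(\Z_p)\to\cO[1/p]$. The completed cohomology of tame level $\Gamma_1(N)$ is
$\widetilde H=H^1(\Gamma,\mathcal C)$, an admissible Banach representation of $\GL_2(\Z_p)$ and a quotient of $\mathcal C^a$.
The polynomial ring $\mathcal H=\cO[T_\ell,D_\ell:\ell\nmid Np]$, where $D_\ell=\ell T_{\ell,\ell}$, acts on it by
operators of norm at most $1$. We normalize this action so that coefficients in $\Sym^{w-2}$ give the
eigenvalues of forms of weight $w$. Extend $z$ to $\mathcal H$ by $z(D_\ell)=\ell^{k-1}$.

For $p\ge5$, a point of the big Hecke algebra with absolutely irreducible Galois representation
has a nonzero eigenspace in completed cohomology (\cite[\S6.3]{Pa}, extending \cite{Em}).
This property is unchanged by twisting, so it does not depend on the normalization.
Locally analytic vectors are dense in an admissible representation, and passing to them is
exact \cite[Thm.~7.1]{ST}. So there is a nonzero $z$-eigenvector $\phi\in\widetilde H$ represented by a cocycle
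whose values on the generators of $\Gamma$ are locally analytic functions.

The Mahler coefficients of a locally analytic function on $\Z_p^4$ decay geometrically.
Let $\mathcal P_J\subset\mathcal C$ be the space of polynomials of degree at most $J$ in the matrix entries.
Since $\Gamma$ is free, truncating the Mahler expansions gives a cocycle with values in $\mathcal P_J$.
Its class $\phi_J$ satisfies $\|\phi-\phi_J\|\ll p^{-cJ}$ for some $c>0$.
The module $\mathcal P_J$ is a sum of copies of the modules $\Sym^{w-2}\otimes\det^b$ with $b\ge0$ and $w+2b\le J+2$.
By Eichler--Shimura, $\mathcal H$ acts semisimply on $H^1(\Gamma,\mathcal P_J)$ through the characters
\[
\lambda_{h,b}:\quad T_\ell\mapsto\ell^ba_\ell(h),\qquad D_\ell\mapsto\chi(\ell)\ell^{w+2b-1},
\]
where $h$ is a normalized eigenform in $M_w(N,\chi)$.
If $T\in\mathcal H$ is killed by all these characters, then $z(T)\phi=T(\phi-\phi_J)$, so $|z(T)|\ll p^{-cJ}$.

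Thus for some $J=O(j)$, the map $z\bmod p^j$ factors through the image of $\mathcal H$ under $\prod\lambda_{h,b}$.
This image is a finite free $\cO$-module, so $z\bmod p^j$ lifts to an $\cO$-valued linear form
$z_j=\sum c_{h,b}\lambda_{h,b}$, with $c_{h,b}\in\Qb_p$. Put
\[
F_j=\sum_{(n,Np)=1}z_j(T_n)q^n=\sum_{h,b}c_{h,b}\,\theta^b\Bigl(\sum_{(n,Np)=1}a_n(h)q^n\Bigr).
\]
Then $F_j\in\cQ^\circ_{J+2}$ and $[\ell]F_j=\sum z_j(\ell D_\ell T_n)q^n$. Both congruences follow.
\end{proof}

\subsection{An algebraic relation}

\begin{lemma}\label{relation}
There is an irreducible $P\in\Z[X_2,X_4,X_6,Y]$ with $P(E,f)=0$. It is homogeneous when
$X_i$ has weight $i$ and $Y$ has weight $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, $f=\sum_{i\ge0}p^ih_i$ with $h_i\in\cQ^\circ_{C(i+1)}$.
Let $R$ be large and $j=\lceil R^{5/4}\rceil$. Every monomial of degree at most $R$ in $E$ and $f$ is then
congruent modulo $p^j$ to an element of $\cQ^\circ_{6R+C(j+R)}$. So integer polynomials of degree at most
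$R$ in $E$ and $f$ take $\exp(O(R^5))$ values modulo $p^j$. There are at least $R^4/24$ monomials.
By the pigeonhole principle there is a nonzero integer polynomial $P_R$ of degree at most $R$, with
coefficients of size $\exp(O(R))$, such that $P_R(E,f)\equiv0\bmod p^j$.

For $n\le R^8$, the $n$-th coefficient of $P_R(E,f)$ is an element of $\cO_K$ of house $\exp(O(R\log R))$
whose norm is divisible by $p^j$. It is therefore zero. Hence $P_R$ has an irreducible factor $Q_R$ with
$\ord_qQ_R(E,f)\ge R^7$. By \eqref{nest}, $Q_R$ involves $Y$.
The resultant of $Q_R$ and $Q_{R+1}$ with respect to $Y$ has degree at most $(R+1)^2$, and its value at $E$
vanishes to order at least $R^7$. By \eqref{nest} it is zero for large $R$.
So the $Q_R$ are eventually proportional to a single polynomial $P$, and $P(E,f)=0$.

Now apply $[\ell]$ to the congruence $P(E,F_j)\equiv0\bmod p^j$ and let $j\to\infty$. This gives
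\[
P(\ell^2E_2,\ell^4E_4,\ell^6E_6,\ell^kf)=0.
\]
Since $P$ generates the ideal of rational relations among $E$ and $f$, it is homogeneous.
\end{proof}

\subsection{Proof of Proposition \ref{class}}
Embed $K$ in $\C$. Let $\cA$ be the algebraic closure of $\C(E)$ in the field of Puiseux series in $q$,
so that $f\in\cA$. The derivations
\[
\theta,\qquad\delta=\partial/\partial E_2,\qquad W=\sum_i iE_i\,\partial/\partial E_i
\]
of $\C(E)$ extend uniquely to $\cA$. We have $[W,\delta]=-2\delta$, and $Wf=kf$ by Lemma \ref{relation}.
Put $f_i=\sum n^{-i}a_nq^n$.

\smallskip\noindent
\emph{Step 1: each $\delta^if$ is a multiple of $f_i$, and is zero or an eigenvector of $\theta\delta$.}
Write $q=e^{2\pi i\tau}$. For rational $a>0$ and $b$, let $S$ be the substitution $\tau\mapsto a\tau+b$.
The series $SE_4$, $SE_6$ and $SE_2-a^{-1}E_2$ are modular forms on congruence subgroups.
They are algebraic over $\C(E_4,E_6)$, hence killed by $\delta$.
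So $S$ preserves $\cA$ and $\delta S=a^{-1}S\delta$. As $\theta S=aS\theta$, the operator $\theta\delta$ commutes with $S$.
It therefore preserves $\cA\cap\C((q))$ and commutes with the usual operators $U_\ell$ and $V_\ell$.
Up to scalars, $f_i$ is the only Laurent series with
\[
U_\ell f_i=0\quad(\ell\mid Np),\qquad
(U_\ell+\ell^{k-1-2i}V_\ell)f_i=\ell^{-i}a_\ell f_i\quad(\ell\nmid Np).
\]
(The term $V_\ell$ rules out a pole.) If $f_i\in\cA$, it follows that $\theta\delta f_i=cf_i$ for some $c$.
Also $U_p\delta f_i=0$, so $\delta f_i$ has no constant term and equals $cf_{i+1}$. Step 1 follows by induction.

\smallskip\noindent
\emph{Step 2: $\delta^if=0$ for large $i$.}
Let $Q\in\C[E]$ be irreducible and involve $E_2$. We claim that $Q\nmid\theta Q$.
Otherwise, since $\theta$ raises weights by $2$, comparing highest and lowest weights gives
$\theta Q=\alpha E_2Q$ with $\alpha\in\C$. Then $\alpha=\ord_qQ$, and $Q$ is a multiple of $\Delta^\alpha$, which does not involve $E_2$.
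This proves the claim. Clearly also $Q\nmid\delta Q$.

Regard $\C(E,f)$ as a function field in the variable $E_2$ over $\C(E_4,E_6)$.
At a place above $Q$, expand in fractional powers of $Q$. By the claim, each of $\theta$ and $\delta$ increases the
order of a pole by exactly $1$. So an eigenvector of $\theta\delta$ has no pole there.
At a place above $E_2=\infty$, each application of $\delta$ increases the order of vanishing in $1/E_2$ by at least $1$.
For large $i$, then, $\delta^if$ has a zero and no poles, so it vanishes.

\smallskip\noindent
\emph{Step 3: modularity.}
Let $m$ be maximal with $\delta^mf\ne0$, and let $w=k-2m$. Then $\delta f_m=0$ and $Wf_m=wf_m$.
So $f_m/\eta^{2w}$, with $\eta$ the Dedekind function, is killed by $\delta$ and $W$.
The same is true of the coefficients of its minimal polynomial, which are thus rational functions of the $j$-invariant.
Since $f_m/\eta^{2w}$ is holomorphic on the upper half plane, it has finitely many translates under $\SL_2(\Z)$.
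Hence $f_m$ is modular of weight $w$ for a subgroup of finite index. It is holomorphic at the cusps because its
coefficients grow polynomially. As $P$ has rational coefficients, all this holds for every embedding of $K$, with the same $m$.

The denominators of $f_m$ are bounded. Indeed $f_m\in K(E,f)$ is a quotient of two series in $\cO_K[[q]]$,
so it is integral at almost all primes. At each remaining prime it converges on the open unit disc,
so it is bounded by Weierstrass preparation.
By \cite[Thm.~1.0.1]{CDT}, a modular form of integral weight for a subgroup of finite index with coefficients in $\Z$
is modular for a congruence subgroup. Applying this to multiples of $\operatorname{Tr}_{K/\Q}(\beta f_m)$, $\beta\in K$,
we see that $f_m$ is modular for some $\Gamma_1(N'')$.

On the integers prime to $N''Np$, the multiplicative function $n^{-m}a_n$ is thus a linear combination of the
coefficients of finitely many eigenforms $h$. For one of them, the Euler factors agree with those of $n^{-m}a_n$
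at almost all primes (cf.\ \cite{KMP}). If not, choose for each $h$ a different prime $\ell$ at which they differ, and a
linear form in the coefficients at powers of $\ell$ that kills $h$ but not $f_m$. The tensor product of these forms
gives a contradiction. So $\rho_z$ is the $m$-th Tate twist of $\rho_h$. Since $\rho_z$ is irreducible, $h$ is cuspidal,
and the determinant shows that its character is trivial. This proves Proposition \ref{class}.\qed

\section{Cyclotomic families}\label{sec:fam}

Fix $D\ge1$, and let $\Sigma=\{f\in\cF:e(f)\le D\}$.

\begin{lemma}\label{sparse}
An integer of $L$ of house at most $H$ is a sum of at most $2H^2$ terms $\pm\zeta$ with $\zeta\in\mu_{p^\infty}$.
\end{lemma}

\begin{proof}
This is an argument of Cassels \cite{Cs}. Let $\mathcal M(\beta)$ be the mean of the squares of the absolute values of the conjugates of $\beta$.
If $\beta=\sum_{0\le i<p^{r-1}}\beta_i\zeta_{p^r}^i$ with $\beta_i\in\Z[\zeta_p]$, then $\mathcal M(\beta)=\sum\mathcal M(\beta_i)$.
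So we may suppose $\beta=\sum_{0\le i<p}c_i\zeta_p^i$, where the integers $c_i$ have median $0$. Then
\[
(p-1)\mathcal M(\beta)=\sum_{i<j}(c_i-c_j)^2\ge\sum_{i<j}|c_i-c_j|\ge\frac{p+1}2\sum_i|c_i|.\qedhere
\]
\end{proof}

\subsection{Construction of the families}
Let $X$ be a free $\Z_p$-module of finite rank, and let $G=\Hom(X,\mu_{p^\infty})$.
A \emph{flat} is a subset of $G$ defined by equations $t(\alpha_i)=\zeta_i$, where the $\alpha_i$ are part of a basis of $X$.
We use a theorem of Monsky \cite{Mo} (see also \cite{Sb}): if $\cO$ is finite over $\Z_p$, the zeros in $G$ of any
ideal of the completed group ring $\cO[[X]]$ form a finite union of flats.

Let $u=(u_1,\dots,u_s)$ be indeterminates. For $f\in\Sigma$, let $\cN_f(Y,u)\in\cO_L[Y,u]$ be the minimal polynomial
of $\sum u_i\tau_i(f)$ over $L(u)$. It has degree $e(f)$ in $Y$. We will interpolate these polynomials by finite sums
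\[
\cN=\sum_{\alpha\in X}c_\alpha[\alpha],\qquad c_\alpha\in\cO_L[Y,u],
\]
monic in $Y$. For $t\in G$ put $\cN(t)=\sum c_\alpha t(\alpha)$. The group $G\rtimes\Gal(L/\Q)$ acts on such sums by
\[
(\xi,\sigma)\cN=\sum\sigma(c_\alpha)\xi(\alpha)[\alpha],
\]
and we write $\cN^\sigma=(1,\sigma)\cN$. Call $\cN$ \emph{normalized} if its stabilizer is $\{1\}\times\Gal(L/F)$ for a number
field $F\subset L$. In that case let $\cO$ be the completion of $\cO_F$ at the prime above $p$, and put $\Lambda=\cO[[X]]$.

A \emph{family} consists of a normalized $\cN$, a domain $B\supseteq\Lambda$ finite over $\Lambda$,
a continuous homomorphism $\T\to B$, and a nonempty set $\Sigma'\subseteq\Sigma$ of \emph{members}, such that:
\begin{itemize}
\item $B=\Lambda[\tau_1,\dots,\tau_s]$, and $\sum u_i\tau_i$ is a root of $\cN$;
\item each $f\in\Sigma'$ is induced by an $\cO$-linear point of $B$ lying over some $t_f\in G$, with $\cN(t_f)=\cN_f$;
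\item these points are Zariski dense in $\Spec B$.
\end{itemize}
The \emph{rank} of the family is the rank of $X$. Since $\cN$ specializes to an irreducible polynomial and
$L[X]$ is integrally closed, $\cN$ is irreducible over the fraction field of $L[X][u]$.
Since $\sum u_i\tau_i$ is a primitive element, $B$ has degree at most $D$ over $\Lambda$.
A point of $B$ is a \emph{torsion point over $(\sigma,t)$} if its restriction to $\Lambda$ is given by
$\sigma\in\Gal(F/\Q)$ and $t\in G$.

\begin{proposition}\label{cover}
The set $\Sigma$ is the union of the members of finitely many families.
\end{proposition}

\begin{proof}
By Deligne's bound, the coefficients of the $\cN_f$ have bounded house. By Lemma \ref{sparse} we can divide
$\Sigma$ into finitely many sets, on each of which $\cN_f=\cN(t_f)$ for a fixed $\cN$ and suitable $t_f\in G$.
We treat such a set by induction on the rank of $X$.

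First we normalize $\cN$. Replace $X$ by the span of the $\alpha$ with $c_\alpha\ne0$. The stabilizer of $\cN$ then
meets $G$ trivially, so it maps isomorphically onto an open subgroup of $\Gal(L/\Q)=\Z_p^\times$.
Let $\gamma$ be a topological generator of this subgroup, and let $(\xi,\gamma)$ fix $\cN$.
As $G$ is divisible, $\xi=\xi_0^{\gamma-1}$ for some $\xi_0\in G$. Then $\gamma$ fixes every $c_\alpha\xi_0(\alpha)$.
So after translating by $\xi_0$ we may assume that $\cN$ is normalized.

Now take the Zariski closure of the points $(f,t_f)$ in $\Spec(\T\mathbin{\widehat\otimes}\Lambda)$.
It is finite over $\Lambda$, because on it the topological generators $\tau_i$ satisfy monic equations over $\Lambda$.
Each irreducible component that dominates $\Spec\Lambda$ is a family.
On the other components, the $t_f$ lie in finitely many flats of smaller dimension, and the inductive hypothesis applies.
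\end{proof}

\subsection{Torsion points are classical}

\begin{proposition}\label{control}
Every torsion point $z$ of a family restricts to a classical system on $\T$.
If $z$ lies over $(\sigma,t)$ with $t\in G[p^m]$, its values generate an extension of $F(\zeta_{p^m})$ of degree at most $D$.
In particular
\begin{equation}\label{origin}
d(\rb)\le D\,[F:\Q].
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be an integer polynomial in the $T_\ell$, and let $H\ge1$ bound the house of $T(f)$ for $f\in\cF$.
We claim that $z(T)$ is a root of a monic polynomial over $\cO_L$ of degree at most $D$, whose coefficients have
house at most $2(2H)^{2D}$.

For each member $f$, Lemma \ref{sparse} writes the coefficients of the minimal polynomial of $T(f)$ over $L$ as
sums of at most $2(2H)^{2D}$ terms $\pm\zeta$. Append these roots of unity to $t_f$.
Since $\Spec B$ is irreducible, we may pass to a dense set of members for which the expressions all have the same
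shape and the enlarged points have irreducible closure. By Monsky's theorem we obtain a domain $B'\supseteq B$,
finite over a subring $\Lambda'=\cO'[[X']]\supseteq\Lambda$ and generated by $B$ and $\Lambda'$.
Here $\cO'$ is generated over $\cO$ by roots of unity of $p$-power order, $X\subseteq X'$, and the inclusion
$\Lambda\subseteq\Lambda'$ sends $[\alpha]$ to a root of unity times $[\alpha]$. In $B'$, the element $T$ satisfies a monic equation of
degree at most $D$ whose coefficients are sums of at most $2(2H)^{2D}$ terms $\pm\zeta[\alpha']$.

Write $X'=X_1\oplus X_0$, where $X$ has finite index in $X_1$. The ring $B'$ is a quotient of
$(B\otimes_\Lambda\cO'[[X_1]])[[X_0]]$ of the same dimension, so it is the quotient by a minimal prime.
Hence $B'=B_1[[X_0]]$ for a domain $B_1\supseteq B$ finite over $B$.
Extend $z$ to $B_1$, and then to $B'$ by the trivial character of $X_0$.
The resulting point sends every $[\alpha']$ to a root of unity of $p$-power order. This proves the claim.

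Taking $T=T_\ell$, we see that $z(T_\ell)$ is an algebraic integer whose house grows polynomially.
Taking linear combinations, the primitive element theorem shows that all the $z(T_\ell)$ lie in $LK_0$
for one number field $K_0$. They also lie in a finite extension of $\Q_p$. Every infinite extension of $K_0$ inside $LK_0$ is
infinitely ramified above $p$, so the $z(T_\ell)$ generate a number field. By Proposition \ref{class}, $z$ is classical.

Its rationality field is generated by the $z(\tau_i)$, and $\sum u_iz(\tau_i)$ is a root of $\cN^\sigma(t)$.
This gives the degree bound. For \eqref{origin}, take a point over $t=1$.
\end{proof}

\section{Determinant estimates}\label{sec:det}

From now on $\nu=\nu(\rb)$ is finite, and we write $\T=\sum_{i=1}^\nu r_i\,\Z_p[[x,y]]$.
Let $Z$ be a finite set of points of $\T$. Define $v(Z)$ to be the least valuation of a determinant
$\det(z(\phi_i))_{z\in Z,\,1\le i\le|Z|}$ with $\phi_i\in\T$. We bound $v(Z)$ above using the product formula,
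and below using the clustering of $Z$.

\begin{lemma}\label{upper}
Suppose $Z$ is stable under $\Gal(\Qb_p/\Q_p)$ and consists of classical systems of degree at most $D$ over $L$
and level dividing $M^3p^{2m}$. Then
\[
v(Z)\le D\,|Z|\,(5km+C),
\]
where $C$ depends only on $M$, $p$ and $k$.
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be the set of all conjugates over $\Q$ of the systems in $Z$.
Since $L/\Q$ is totally ramified at $p$, we have $|\widetilde Z|\le D|Z|$.
The series $\sum_{(n,Mp)=1}z(T_n)q^n$, $z\in\widetilde Z$, are linearly independent.
They are quasimodular forms of weight $k$ on a subgroup of index $O(p^{2m})$ in $\SL_2(\Z)$.
A nonzero form of this kind vanishes to order $O(p^{6m})$, as one sees by applying \eqref{nest} to its norm to level $1$.
So there are $|\widetilde Z|$ indices $n_i=O(p^{6m})$ for which $\Delta_0=\det(z(T_{n_i}))_{z\in\widetilde Z}$ is nonzero.

As $\widetilde Z$ is Galois stable, $\Delta_0^2\in\Z$. The entries have size $O(p^{3km})$, and $|\widetilde Z|=O(p^{6m})$.
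Hadamard's inequality gives $v(\Delta_0)\le|\widetilde Z|((3k+3)m+C)$, and $3k+3\le5k$.
Laplace expansion along the rows indexed by $Z$ shows that $v(Z)\le v(\Delta_0)$.
\end{proof}

A \emph{ball of depth $b$} is the set of points $z'$ with $v(z'(x)-z(x))\ge b$ and $v(z'(y)-z(y))\ge b$,
for a given point $z$.

\begin{lemma}\label{lower}
Let $b_1>\dots>b_{A+1}\ge0$ be rational. Let $n_a(z)$ be the number of elements of $Z$ in the ball of depth $b_a$ around $z$. Then
\[
v(Z)\ge\sum_{z\in Z}\ \sum_{a=1}^A(b_a-b_{a+1})\Bigl(\frac12\sqrt{n_a(z)/\nu}-1\Bigr).
\]
\end{lemma}

\begin{proof}
On a ball of depth $b$ around $z$, use the coordinates $x'=(x-z(x))/p^b$ and $y'=(y-z(y))/p^b$.
Call a function on the points of $Z$ in the ball \emph{integral of depth $b$} if it is a convergent $\Zb_p$-linear combination of
the monomials $r_i\,x'^cy'^d$. Elements of $\T$ are integral of every depth on every ball.

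Let $b'>b$, and consider the determinant of $n$ functions, integral of depth $b$, at $n$ points in one ball of depth $b'$.
In the coordinates of the smaller ball, the coefficient of a monomial of degree $c+d$ has valuation at least $(b'-b)(c+d)$.
Expand the determinant by multilinearity. Only sets of $n$ distinct monomials contribute.
There are $\nu J(J+1)/2$ monomials of degree less than $J$. So in any such set at least $n/2$ monomials have degree
at least $\sqrt{n/\nu}-2$. The determinant is therefore a combination of determinants of functions integral of depth $b'$,
with coefficients of valuation at least
\[
(b'-b)\,n\Bigl(\frac12\sqrt{n/\nu}-1\Bigr).
\]

Now start at depth $b_{A+1}$. By Laplace expansion, our determinant is a sum of products of minors, one for
each ball of depth $b_A$ that meets $Z$. Apply the previous paragraph to each minor, and repeat for $b_{A-1},\dots,b_1$.
\end{proof}

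\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Families of rank at least two}

\begin{proposition}\label{ranktwo}
If a family has rank at least $2$, then $[F:\Q]\le100\,k^2\nu D^4$.
\end{proposition}

\begin{proof}
Put $g=[F:\Q]$. We first find many torsion points that are distinct as points of $\T$.
If torsion points over $(\sigma,t)$ and $(\sigma',t')$ agree on $\T$, then the resultant of $\cN^\sigma(t)$ and $\cN^{\sigma'}(t')$
with respect to $Y$ is zero. For each pair $\sigma,\sigma'$, this condition defines a finite union of flats in $G\times G$.

Suppose one of these flats is stable under the diagonal action of $G$, and let $(t,t')$ lie on it.
The resultant of $\cN^\sigma$ and $(t'/t,\sigma')\cN$ then vanishes on all of $G$, so it is zero.
Both polynomials are monic and irreducible, so they are equal. As $\cN$ is normalized, $\sigma=\sigma'$ and $t=t'$.
Each of the other flats satisfies an equation
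\begin{equation}\label{flat}
t(\alpha_i)\,t'(\beta_i)=\zeta_i,\qquad\alpha_i+\beta_i\ne0.
\end{equation}

Let $A$ be large, so that $\zeta_i^{p^A}=1$ for all $i$. Call $t\in G$ \emph{good} if
$t(\alpha_i+\beta_i)^{p^A}\ne1$ for all $i$. There is a constant $m_0$, independent of $A$, such that $G[p^{A+m_0}]$ contains
a good element. The good elements are stable under multiplication by $G[p^A]$ and under the Galois action.
If $t$ is good and $t'\in t\,G[p^A]$, then \eqref{flat} fails for every $i$.
So for good $t$, torsion points over distinct pairs in $\Gal(F/\Q)\times t\,G[p^A]$ are distinct on $\T$.

Let $Z$ be the set of restrictions to $\T$ of the torsion points over $(\sigma,t)$, for all $\sigma$ and all good $t\in G[p^{A+m_0}]$.
By Proposition \ref{control} and \eqref{brumer}, Lemma \ref{upper} applies with $m=A+O(1)$. Thus
\begin{equation}\label{up}
v(Z)\le D\,|Z|\,(5kA+O(1))\qquad(A\to\infty).
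\end{equation}

Next we count neighbors. Let $z$ be one of these torsion points, over $(\sigma,t)$. Let $a\le A$ satisfy $\varphi(p^a)\ge g$,
and take any $\sigma'$ and any $\xi\in G[p^a]$. Since $\cO$ is totally ramified of degree $g$, the points $(\sigma,t)$ and $(\sigma',t\xi)$
of $\Lambda$ are congruent to valuation $1/\varphi(p^a)$.
The characteristic polynomial of $u_1x+u_2y$ on $B$ over $\Lambda$, for indeterminates $u_1,u_2$, has degree at most $D$.
Its coefficients lie in $\Lambda[u_1,u_2]$, as $\Lambda$ is normal. Its specialization at $(\sigma',t\xi)$ is a product of factors
$Y-u_1z'(x)-u_2z'(y)$, where $z'$ runs over torsion points above $(\sigma',t\xi)$, possibly repeated.
Put $Y=u_1z(x)+u_2z(y)$. The product then has valuation at least $1/\varphi(p^a)$.
By Gauss's lemma, some $z'$ lies in the ball of depth
\[
b_a=\frac1{D\varphi(p^a)}
\]
around $z$. These points are distinct as $\sigma'$ and $\xi$ vary. Since the rank is at least $2$, we get $n_a(z)\ge gp^{2a}$.

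We have $b_a-b_{a+1}=1/(Dp^a)$, so Lemma \ref{lower} gives
\[
v(Z)\ge|Z|\Bigl(\frac{A}{2D}\sqrt{g/\nu}-O(1)\Bigr).
\]
Comparing this with \eqref{up} and letting $A\to\infty$, we find $\sqrt{g/\nu}\le10kD^2$.
\end{proof}

\subsection{Families of rank one}
Let $\m$ be the maximal ideal of $\T$. For $f\in\cF$, let $v_f$ be the least valuation of $T(f)$ for $T\in\m$,
and let $n_f$ be the exponent of $p$ in the level of $f$.

\begin{lemma}\label{val}
\textup{(a)} There is $c>0$ such that $v_f\ge c\,p^{-n_f/2}$ for all $f\in\cF$.

\textup{(b)} For each $b>0$, only finitely many $f\in\Sigma$ have $v_f\ge b$.
\end{lemma}

\begin{proof}
(a) Let $r=\max(1,\lceil n_f/2\rceil)$, and let $\Gamma=\Gamma_1(N)$ be as in Lemma \ref{approx}.
The component of $f$ at $p$ has vectors fixed by the principal congruence subgroup of level $p^r$.
So the eigenvalues of $f$ occur in $H^1(\Gamma,U)[1/p]$, where
\[
U=\Sym^{k-2}\Z_p^2\otimes\Z_p[\GL_2(\Z/p^r)].
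\]
Filter $U/pU$ by the powers of the augmentation ideal of the kernel of $\GL_2(\Z/p^r)\to\GL_2(\F_p)$.
The graded group algebra of this kernel is $\F_p[X_1,\dots,X_4]/(X_i^{p^{r-1}})$, so there are at most $4p^r$ steps.
Each graded piece is a module for $\GL_2(\F_p)$. Since $H^1(\Gamma,-)$ is right exact, its cohomology is a quotient of a
sum of copies of the fixed finite Hecke module $H_0=H^1(\Gamma,\F_p[\GL_2(\F_p)])$.

The ideal $\m$ is generated by finitely many integer polynomials $T$ in the $T_\ell$ with $\ell\nmid Np$.
Choose a monic $Q\in\Z[Y]$ such that $Q(T)$ kills $H_0$. Then $Q(T)^{4p^r}$ kills $H^1(\Gamma,U)/p$, so $v(Q(T(f)))\ge1/(4p^r)$.
Write $Q\equiv Y^aQ_1\bmod p$ with $Q_1(0)\not\equiv0$. As $v(T(f))>0$, we get $a\,v(T(f))\ge1/(4p^r)$.

(b) We may take $b$ rational. Let $Z$ be the set of conjugates of $f$ over $\Q_p$. By \eqref{brumer}, $|Z|\gg p^{n_f/2}$.
If $v_f\ge b$, then $Z$ lies in one ball of depth $b$. Lemmas \ref{upper} and \ref{lower} give $\sqrt{|Z|}\ll n_f+1$.
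So $n_f$ is bounded.
\end{proof}

\begin{proposition}\label{rankone}
A family of rank at most $1$ has $O(p^{n/2})$ members with $n_f\le n$.
\end{proposition}

\begin{proof}
At most $D$ members lie over each $t\in G$, so we may assume the rank is $1$. Suppose $t_f$ has order $p^m$ with $m$ large.
By Weierstrass preparation, the value at $t_f$ of a fixed nonzero element of $\Lambda$ has valuation $\mu+\lambda/\varphi(p^m)$,
for constants $\mu$ and $\lambda$. Each generator $T$ of $\m$ satisfies a monic equation over $\Lambda$ in $B$.
The Newton polygon of this equation shows that either $v(T(f))\ge b$ or $v(T(f))\ll p^{-m}$, for a constant $b>0$.
By Lemma \ref{val}(b), we have $v_f\ll p^{-m}$ for all but finitely many members.
By Lemma \ref{val}(a), this forces $p^m\ll p^{n_f/2}$. So when $n_f\le n$ there are $O(p^{n/2})$ choices for $t_f$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
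A family of rank at least $2$ would give $d(\rb)\le100k^2\nu D^5$, by \eqref{origin} and Proposition \ref{ranktwo}.
Under \eqref{hyp} there is no such family. The first assertion now follows from Propositions \ref{cover} and \ref{rankone}.

The inertia group at $p$, acting on coefficients, preserves $\Sigma$. By \cite[\S3.2]{KM}, a representation $\pi_p$ of conductor $p^{2r+1}$ has
$\varphi(p^r)/2$ Galois conjugates, permuted transitively by $\Gal(\Q(\zeta_{p^r})^+/\Q)$ and hence by inertia.
The corresponding spaces therefore contain equally many elements of $\Sigma$.
Together they contain $O(p^r)$, so each contains $O(1)$.\qed

\subsection{Two lemmas on residual representations}

\begin{lemma}\label{weights}
Suppose $k<p$ and $d(\rb)<(p-1)/2$. Then there are integers $0\le a\le t$ with $t\ge1$ such that
\[
\varphi(t)\le2d(\rb),\qquad|w(\rb)-ap/t|\le k+5.
\]
\end{lemma}

\begin{proof}
Let $h$ attain $d(\rb)$, and let $k'\le k$ be its weight. By \eqref{brumer}, its conductor exponent at $p$ is at most $2$.
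So its component at $p$ contains an irreducible representation $U$ of $\PGL_2(\F_p)$.
Either $U$ has dimension $1$ or $p$, in which case we put $t=1$, or $U$ is attached to a character $\chi$ of
$\F_p^\times$ or $\F_{p^2}^\times/\F_p^\times$, in which case $t$ is the order of $\chi$.
The values of $\chi+\chi^{-1}$ lie in $K_h$, so $\varphi(t)\le2d(\rb)$.

Each Jordan--H\"older factor of $U$ modulo $p$ has dimension within $1$ of a multiple of $p/t$.
Indeed the dimensions are $i+1$ and $p-i$ with $i\in\frac{p-1}t\Z$ for a principal series, and
$i-1$ and $p-i$ with $i\in\frac{p+1}t\Z$ for a cuspidal representation.
So the factors of $U\otimes\Sym^{k'-2}$ have dimensions within $k-1$ of multiples of $p/t$.
It follows that a twist of $\rb$ arises in level prime to $p$ and in a weight $w'\in[2,p+1]$ within $k$ of such a multiple.
The theorems of Deligne and Fontaine on the restriction of $\rb$ to inertia \cite[Thms.~2.5, 2.6]{Ed} give
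$w(\rb)-1\equiv\pm(w'-1)$ modulo $p-1$ or $p+1$. The lemma follows.
\end{proof}

\begin{lemma}\label{mass}
Let $h$ be a normalized eigenform of level $1$ and weight $k_0<p-1$, cuspidal or not.
For every $\pi_p$ of conductor $p^{2r+1}$, at least $(k-1)p^{r-1}$ newforms $f\in S_k^\new(p^{2r+1};\pi_p)$ satisfy
$a_\ell(f)\equiv\ell^{(k-k_0)/2}a_\ell(h)$ in $\overline\F_p$ for all $\ell\ne p$.
\end{lemma}

\begin{proof}
Let $\DD$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. For a representation $U$ of $\DD_p^\times/\Q_p^\times$,
let $\mathcal S(U)$ be the space of $U$-valued automorphic forms on $\DD^\times$ with trivial central character and level $1$ away from $p$.
The stabilizers involved have order prime to $p$, so $\mathcal S$ is exact.
Let $\pi_p'$ correspond to $\pi_p$ under Jacquet--Langlands, and put $U=\pi_p'\otimes\Sym^{k-2}\otimes\det^{1-k/2}$.
The eigenvalues on $\mathcal S(U)$ are the $\ell^{1-k/2}a_\ell(f)$ for the newforms $f$ in our space, each occurring once.

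The representation $\pi_p'$ has dimension $(p+1)p^{r-1}$. It is induced from a subgroup of $E_p^\times U^1$, where $E_p/\Q_p$ is
ramified quadratic and $U^1$ is the group of principal units of $\DD_p$ \cite[\S56]{BH}.
So its restriction to $\F_{p^2}^\times/\F_p^\times$ is a multiple of the regular representation.
Every character of this group thus occurs $(k-1)p^{r-1}$ times in $U$.

Since $k_0<p-1$, the reduction of $h$ is not divisible by the Hasse invariant. So its restriction to the supersingular points is nonzero.
By \cite{Se96}, the eigenvalues $\ell^{1-k_0/2}a_\ell(h)$ occur in $\mathcal S(U_0)$, where $U_0$ is the mod $p$
representation of the dihedral group $\DD_p^\times/\Q_p^\times U^1$ induced from the character $\beta\mapsto\beta^{(p-1)k_0/2}$.
This representation is irreducible, and no other irreducible mod $p$ representation of $\DD_p^\times/\Q_p^\times$ contains that character.
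So $U_0$ occurs $(k-1)p^{r-1}$ times in the reduction of $U$, and the lemma follows from exactness.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) Fix a cuspidal eigenform $h$ of level $1$ and weight $k_0=k+14$. For large $p$, the representation
$\rb=\rb_h\otimes\omega^{-7}$ is irreducible, and it is unobstructed by a theorem of Weston \cite{We}.
Hence $\nu(\rb)\le[K_h:\Q]\le k_0$, and we may take $w(\rb)=k_0$.
If $d(\rb)<(p-1)/2$, then in Lemma \ref{weights} we have $a\ne0$, since $k_0>k+5$. So $t\ge p/(2k+19)$.
In either case $d(\rb)\gg_kp/\log\log p$. Thus \eqref{hyp} holds with $D=p^{1/6}$ for large $p$.
Lemma \ref{mass} provides $(k-1)p^{r-1}$ lifts in each space, and by Theorem \ref{crit} boundedly many of them have $e(f)\le D$.

(ii) Let $\mathcal W$ be the set of integers within $k+5$ of some $ap/t$ with $0\le a\le t$ and $\varphi(t)\le2p^{1/3}$.
There are $O(p^{2/3})$ such fractions $a/t$, so $|\mathcal W|=O_k(p^{2/3})$.
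If $w(\rb)\notin\mathcal W$, then $d(\rb)>p^{1/3}$ by Lemma \ref{weights}.
Let $D=p^{1/20}$, and let $\F$ be the field generated by the traces of $\rb$.
The residue field of $L$ at $p$ is $\F_p$, so every lift satisfies $e(f)\ge[\F:\F_p]$.
We may therefore assume that $[\F:\F_p]\le D$, and then $\nu(\rb)\le D$.
For large $p$ we have $100k^2D^6<p^{1/3}$, and Theorem \ref{crit} applies.\qed

\subsection{An effective bound}
We end with a statement that holds at every depth.

\begin{proposition}\label{eff}
Let $p>k+3$ and $r\ge1$. Every space $S_k^\new(p^{2r+1};\pi_p)$ contains a newform with
\[
e(f)\ge\frac{\log(p/5)}{(k+2)\log4}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{mass} to the Eisenstein series of weight $k+2$. We obtain $f$ with $2a_2(f)\equiv1+2^{k+1}$.
Let $\beta$ be the norm of $1+2^{k+1}-2a_2(f)$ from $K_fL$ to $L$. It lies in the prime of $L$ above $p$.
We can write $\beta=1+2\gamma$, where $\gamma\in\cO_L$ has house at most $H=2^{(k+2)e(f)}$.
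Express $\gamma$ by Lemma \ref{sparse}, and replace each root of unity by $1$.
This turns $\beta$ into an odd integer, divisible by $p$, of absolute value at most $1+4H^2$. Hence $p\le5H^2$.
\end{proof}

\begin{thebibliography}{KMRX}

\bibitem[BPR]{BPR} S. Bettin, C. Perret-Gentil and M. Radziwi\l\l, \emph{A note on the dimension of the largest simple Hecke submodule}, arXiv:1810.02006.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem[Br]{Br} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque \textbf{228} (1995).

\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.

\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[Ca]{Ca} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. \textbf{59} (1989).

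\bibitem[Cs]{Cs} J. W. S. Cassels, \emph{On a conjecture of R. M. Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969).

\bibitem[Ed]{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992).

\bibitem[Em]{Em} M. Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_2/\Q$}, preprint, 2011.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002).

\bibitem[Hi]{Hi} H. Hida, \emph{Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[Jo]{Jo} N. Jochnowitz, \emph{Congruences between systems of eigenvalues of modular forms}, Trans. Amer. Math. Soc. \textbf{270} (1982).

\bibitem[KMP]{KMP} J. Kaczorowski, G. Molteni and A. Perelli, \emph{Linear independence in the Selberg class}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{21} (1999).

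\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976).

\bibitem[KM]{KM} A. Knightly and K. Martin, \emph{Counting newforms with prescribed ramified supercuspidal components}, arXiv preprint, 2025.

\bibitem[KMRX]{KMRX} A. Kumar, S. Mondal, E. Ross and H. Xue, \emph{Effective Hecke eigenvalue equidistribution over the Atkin--Lehner subspaces}, arXiv:2609.17806.

\bibitem[Ma]{Ma} K. Martin, \emph{Local conductor bounds for modular abelian varieties}, arXiv:2302.13127.

\bibitem[Mo]{Mo} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981).

\bibitem[Ne]{Ne} Yu. Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. \textbf{187} (1996).

\bibitem[Pa]{Pa} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022).

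\bibitem[SZ]{SZ} P. Sarnak and N. Zubrilina, \emph{Convergence to the Plancherel measure of Hecke eigenvalues}, arXiv:2201.03523.

\bibitem[ST]{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).

\bibitem[Sb]{Sb} V. Serban, \emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018).

\bibitem[Se1]{Se68} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se2]{Se96} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. \textbf{95} (1996).

\bibitem[Se3]{Se97} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[We]{We} T. Weston, \emph{Unobstructed modular deformation problems}, Amer. J. Math. \textbf{126} (2004).

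\end{thebibliography}
\end{document}
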